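\documentclass[12pt]{amsart}
\usepackage{hyperref,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Classification of un-topologies]
{Classification of Banach Lattices\\ by Their Unbounded Norm Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify Banach lattices by their unbounded norm topology
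  (un-topology), the lattice form of convergence in measure. Between
  any two KB-spaces with weak units and isomorphic algebras of bands
  we construct a bijection which is both a norm homeomorphism and a
  un-uniform homeomorphism. The unit balls of infinite-dimensional
  KB-spaces with weak units are classified up to un-uniform
  homeomorphism by one cardinal. Two separable order continuous Banach
  lattices are un-uniformly homeomorphic iff they have the same number
  of atoms, both or neither are atomic, and both or neither are
  KB-spaces. Every separable infinite-dimensional Banach lattice is
  un-homeomorphic to exactly one of $C[0,1]$, $\ell_1$, $L_1[0,1]$,
  and $c_0$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $X$ be a real Banach lattice with closed unit ball $B_X$. A net
$(x_\alpha)$ is \term{un-convergent} to $x$ when
$\bignorm{\abs{x_\alpha-x}\wedge u}\to0$ for all $u\in X_+$. This
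convergence comes from a Hausdorff linear topology, the
\term{un-topology}, and so it has an associated uniform structure. A
bijection between subsets of Banach lattices is a
\term{un-homeomorphism} if it is continuous in both directions for the
un-topologies, and a \term{un-uniform homeomorphism} if it is
uniformly continuous in both directions. Our terminology for Banach
lattices follows \cite{AB06}.

Un-convergence appeared in \cite{Tro04} and was developed in
\cite{DOT17}; an extension to locally solid lattices is in
\cite{Tay19}. Kandi\'c, Marabeh, and Troitsky \cite{KMT17} matched the
basic properties of the un-topology with order properties of $X$. We
will use the following of their results.

\begin{theorem}(\cite[1.2, 2.3, 3.2, 3.7, 6.4, 7.5]{KMT17})\label{KMT}
  Let $X$ be a Banach lattice.
  \begin{enumerate}
  \item\label{K-mon} The norm is un-lower semicontinuous, and an
    increasing un-convergent net converges in norm.
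  \item\label{K-su} The un-topology is the norm topology iff $X$ has a
    strong unit.
  \item If $e$ is a quasi-interior point, the metric
    $d_e(x,y)=\bignorm{\abs{x-y}\wedge e}$ induces the un-topology.
  \item\label{K-unb} If $X$ has a quasi-interior point but no strong
    unit, there is a un-null sequence $(v_k)$ with $\norm{v_k}\to\infty$.
  \item\label{K-ball} $B_X$ is un-compact iff $X$ is an atomic
    KB-space. For order continuous $X$, it is un-complete iff $X$ is a
    KB-space.
  \end{enumerate}
\end{theorem}

These results decide when the un-topology has a given property. The
purpose of this paper is to determine the topology itself, together
with its uniform structure, and hence to find out exactly how much of
$X$ they remember.

For the norm topology, the corresponding questions are classical.
Mazur \cite{Maz29} showed that the spaces $L_p$, $1\le p<\infty$, are
homeomorphic, and Kadec \cite{Kad67} extended this to all separable
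infinite-dimensional Banach spaces. Odell and Schlumprecht \cite{OS94}
and Chaatit \cite{Cha95} replaced the Mazur map by uniform
homeomorphisms between the spheres of Banach lattices of finite cotype.
The cotype assumption is necessary there, and the spaces $L_p$
themselves are not uniformly homeomorphic; see \cite{BL00}. For weaker
topologies, the closest results known to us concern sequence spaces
with coordinatewise convergence \cite{DM91,DMM91,DvM02} and operator
images in locally convex spaces \cite{BDP00}. Uniform homeomorphisms
for pointwise convergence were constructed by Gul'ko \cite{Gul88}. The
un-topology, however, is usually not locally convex, and it may admit
no non-zero continuous functional \cite[Section~5]{KMT17}.

In Section~\ref{sec:mazur} we construct a substitute for the Mazur map
which works for all KB-spaces with weak units, with no assumption on
cotype. Unlike the Mazur map, it is un-uniformly continuous on the
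entire space. In Section~\ref{sec:balls} we classify the unit balls of
these spaces. Section~\ref{sec:unif} contains the uniform
classification of separable order continuous Banach lattices, and
Section~\ref{sec:top} the topological classification of all separable
Banach lattices.

\medskip

Throughout, $(\Omega,\mu)$ is a probability space and $L_0=L_0(\mu)$,
with
\begin{displaymath}
  \abs{f}_0=\int\abs{f}\wedge\one\,d\mu,\qquad d(f,g)=\abs{f-g}_0.
\end{displaymath}
Unless we say otherwise, convergence and continuity in $L_0$ refer to
$d$. By a \term{K\"othe space} over $\mu$ we mean an \emph{order
  continuous} Banach lattice $X$ which is an ideal of $L_0$ with
$L_\infty(\mu)\subseteq X\subseteq L_1(\mu)$. Every order continuous
Banach lattice with a weak unit can be represented in this way
\cite[Theorem~1.b.14]{LT79}, and then $d$ induces its un-topology
\cite[Section~5]{KMT17}. Thus $L_0$ is the un-completion of $X$, and
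$d$ is uniformly equivalent to the norm on every order interval of $X$.

The bands of a K\"othe space correspond to measurable sets. If K\"othe
spaces over $\mu$ and $\nu$ have isomorphic Boolean algebras of bands,
the isomorphism identifies $L_0(\nu)$ with $L_0(\mu)$ and turns $\nu$
into $h\,d\mu$ for some strictly positive $h$. Both are then K\"othe
spaces over the normalization of $(h\wedge\one)\,d\mu$. \emph{So we may
  always represent two such lattices over the same measure.}

For a quasi-interior point $e$ and $t\ge0$ put
$T_tx=(x\wedge te)\vee(-te)$. In $L_0$ we use the same notation with
$e=\one$.

\begin{lemma}\label{trunc}
  Let $e$ be a quasi-interior point of $X$ and $\widehat X$ the
  completion of $(X,d_e)$. Then $(x,t)\mapsto T_tx$ extends to a
  continuous map from $\widehat X\times[1,\infty)$ to
  $(X,\norm{\cdot})$. If $T_\infty$ denotes the identity, this map is
  continuous from $\widehat X\times[1,\infty]$ to $\widehat X$. A
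  point $g\in\widehat X$ lies in $X$ iff $(T_ng)$ is norm Cauchy. In
  particular, $X$ is an $F_{\sigma\delta}$ subset of $\widehat X$.
\end{lemma}

\begin{proof}
  For $t\ge1$ we have
  $\norm{T_sx-T_ty}\le\abs{s-t}\,\norm{e}+2t\,d_e(x,y)$, which gives the
  first claim. The second follows by density, since each $T_t$ is
  $1$-Lipschitz for $d_e$ and $T_tx\to x$ in norm for $x\in X$. The
  remaining claims follow from these two.
\end{proof}

\section{A Mazur map for KB-spaces}\label{sec:mazur}

The Mazur map applies one fixed increasing function to the values of
$x$. We will instead cut $x$ into horizontal layers and stretch each
layer by a factor which depends on $x$, so as to match two given
measurements of size. Matching successive increments of a norm is an
idea of Kadec; see \cite{BP75}. Here the layers take the place of the
coordinates used there.

A \term{scale} is a sequence $F=(F_n)$ of real functions $F_n(u,p)$,
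defined for $u,p\in L_0$ with $\abs{u}\le n\one$ and $\abs{p}\le\one$
and depending only on $\abs{u}$ and $\abs{p}$, such that for every $n$:
\begin{itemize}
\item[(S1)] $F_n$ is uniformly continuous and $F_n(u,0)=0$;
\item[(S2)] for each $\varepsilon>0$ there is $\gamma>0$ such that
  $F_n(u,p')\ge F_n(u,p)+\gamma$ whenever $\abs{p}\le\abs{p'}$ and
  $\int(\abs{p'}-\abs{p})\ge\varepsilon$.
\end{itemize}

Fix two scales $F$ and $G$, and let $x\in L_0$. We define $x_n$ and
$y_n$ recursively, starting from $x_0=y_0=0$. At step $n$, put
$w=x-x_{n-1}$ and
\begin{displaymath}
  p(a)=T_aw,\qquad q(a)=\tfrac{1-a}{a}\,T_aw,\qquad 0<a\le1.
\end{displaymath}
Suppose that $w\ne0$. As $a$ grows, $\abs{p(a)}$ increases, while
$\abs{q(a)}=(1-a)\bigl(\frac{\abs{w}}{a}\wedge\one\bigr)$ strictly
decreases on the support of $w$. Moreover, $p(a)\to0$ as $a\to0$, and
$q(1)=0$. By (S1) and (S2), the equation
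\begin{equation}\label{balance}
  F_n\bigl(x_{n-1},p(a)\bigr)=G_n\bigl(y_{n-1},q(a)\bigr)
\end{equation}
has exactly one solution $a_n\in(0,1)$. If $w=0$, we take
$a_n=\frac12$, and \eqref{balance} still holds. Put
\begin{gather*}
  p_n=p(a_n),\quad q_n=q(a_n),\quad
  x_n=x_{n-1}+p_n,\quad y_n=y_{n-1}+q_n,\\
  \ell_n=\abs{p_n}+\abs{q_n},\qquad m_n=\int\ell_n.
\end{gather*}
Then $0\le\ell_n\le\one$, $\abs{p_n}=a_n\ell_n$,
$\abs{q_n}=(1-a_n)\ell_n$, and both $p_n$ and $q_n$ have the sign of
$x$ wherever they are non-zero. Also, $x_n=T_{a_1+\dots+a_n}x$. The function
$x-x_n$ vanishes outside $\{\ell_n=1\}$, and hence so does $\ell_i$
for every $i>n$. In particular, $(m_n)$ decreases.

We call $x$ \term{admissible} if $m_n\to0$. In this case the sequences
$(x_n)$ and $(y_n)$ are eventually constant at almost every point,
$x_n\to x$, and we define $Hx=\lim y_n$. Note that $d(Hx,y_n)\le m_n$.

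\begin{lemma}\label{layers}
  \begin{enumerate}
  \item\label{layers-uc} For each $n$, the maps $x\mapsto x_n$ and
    $x\mapsto y_n$ are uniformly continuous on $L_0$.
  \item\label{layers-sym} If $x$ is admissible, then $Hx$ is
    admissible for the interchanged pair of scales $(G,F)$, and the
    map defined by that pair sends $Hx$ to $x$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{layers-uc} We use induction on $n$. Let $x$ and $\tilde x$
  run through two sequences with $x-\tilde x\to0$. We suppress the
  index of these sequences and mark with a tilde everything built from
  $\tilde x$. By the inductive hypothesis, $x_{n-1}-\tilde x_{n-1}$,
  $y_{n-1}-\tilde y_{n-1}$, and $w-\tilde w$ tend to zero. It is
  enough to show that $p_n-\tilde p_n\to0$ and $q_n-\tilde q_n\to0$
  along a subsequence. By symmetry, we may assume that
  $a_n\le\tilde a_n$, and that either $a_n\to0$ or $a_n$ stays away
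  from zero.

  By \eqref{balance}, (S1), and (S2), $p_n\to0$ implies $q_n\to0$. If
  $a_n\to0$ then $p_n\to0$, so that $q_n\to0$. Since
  $\abs{q_n}\ge(1-a_n)(\abs{w}\wedge\one)$, we get $w\to0$. Hence
  $\tilde w\to0$, $\tilde p_n\to0$, and $\tilde q_n\to0$.

  Suppose that $a_n$ stays away from zero. Put $p^*=p(\tilde a_n)$ and
  $q^*=q(\tilde a_n)$, computed from $w$. Then $p^*-\tilde p_n\to0$
  and $q^*-\tilde q_n\to0$. By (S1) and \eqref{balance} for
  $\tilde x$, we have $F_n(x_{n-1},p^*)-G_n(y_{n-1},q^*)\to0$.
  Subtracting \eqref{balance} for $x$, we obtain
  \begin{displaymath}
    \bigl[F_n(x_{n-1},p^*)-F_n(x_{n-1},p_n)\bigr]+
    \bigl[G_n(y_{n-1},q_n)-G_n(y_{n-1},q^*)\bigr]\to0.
  \end{displaymath}
  Both brackets are non-negative, because $\abs{p^*}\ge\abs{p_n}$ and
  $\abs{q^*}\le\abs{q_n}$. These four functions have the same sign, so
  (S2) yields $p^*-p_n\to0$ and $q^*-q_n\to0$.

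  \eqref{layers-sym} Let $y=Hx$. The function $w'=y-y_{n-1}$ is the
  sum of $q_n$ and of terms of the same sign supported in
  $\{\ell_n=1\}$, where $\abs{q_n}=1-a_n$. Therefore
  $T_{1-a_n}w'=q_n$ and $\frac{a_n}{1-a_n}T_{1-a_n}w'=p_n$. Also,
  $w'=0$ iff $w=0$. By induction and the uniqueness in
  \eqref{balance}, the construction applied to $y$ and $(G,F)$
  produces $1-a_n$, $y_n$, $x_n$, and the same $\ell_n$.
\end{proof}

\begin{theorem}\label{mazur}
  Let $X$ and $Y$ be KB-spaces with weak units whose Boolean algebras
  of bands are isomorphic. There is a bijection $H\colon X\to Y$ which
  is both a un-uniform homeomorphism and a norm homeomorphism.
  Moreover, $H$ and $H^{-1}$ preserve norm boundedness.
\end{theorem}

\begin{proof}
  Represent $X$ and $Y$ over the same $\mu$. In the spirit of the
  lattice renorming in \cite{DGL81}, put
  \begin{displaymath}
    N_X(f)=\norm{f}_{L_1(\mu)}+
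    \sum_{j=0}^\infty2^{-j}\bignorm{(\abs{f}-j\one)^+}_X
  \end{displaymath}
  and $\Delta_X(u,p)=N_X(\abs{u}+\abs{p})-N_X(u)$, and likewise for
  $Y$. The function $N_X$ is monotone, norm Lipschitz, and comparable
  to the norm. Choose $L$ which bounds $\Delta_X(u,p)$ and
  $\Delta_Y(u,p)$ for all $u$ and all $\abs{p}\le\one$. Put
  $\varepsilon_n=n^{-1/2}$ and
  \begin{displaymath}
    \kappa_n(p)=2L\Bigl(\frac1{\varepsilon_n}\int\abs{p}-1\Bigr),\quad
    F_n=\max(\Delta_X,\kappa_n),\quad G_n=\max(\Delta_Y,\kappa_n).
  \end{displaymath}
  These are scales: when $\abs{p}$ is raised to $\abs{p'}$, each of
  $\Delta_X$, $\Delta_Y$, and $\kappa_n$ grows by at least a fixed
  multiple of $\int(\abs{p'}-\abs{p})$. For every $x\in L_0$ and every
  $n$, we claim that:
  \begin{itemize}
  \item[(a)] if $m_n\ge4\varepsilon_n$ then $a_n=\frac12$, so that
    $p_n=q_n$;
  \item[(b)] if $m_n\le\varepsilon_n$ then
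    $\Delta_X(x_{n-1},p_n)=\Delta_Y(y_{n-1},q_n)$;
  \item[(c)] $m_n\le4\Delta_X(x_{n-1},p_n)$.
  \end{itemize}
  In (a), one of $\kappa_n(p_n)$ and $\kappa_n(q_n)$ is at least $2L$.
  So both sides of \eqref{balance} exceed $L$, and
  $\kappa_n(p_n)=\kappa_n(q_n)$. In (b), both of these numbers are
  non-positive. To prove (c), note that
  $\int\abs{p_n}\le\Delta_X(x_{n-1},p_n)$. If
  $\int\abs{p_n}>\varepsilon_n$, then $m_n\le4\int\abs{p_n}$ by (a).
  Otherwise,
  \begin{displaymath}
    \int\abs{q_n}\le G_n(y_{n-1},q_n)=F_n(x_{n-1},p_n)
    =\Delta_X(x_{n-1},p_n).
  \end{displaymath}

  \emph{Claim 1: $H$ is a uniform homeomorphism of $L_0$.} Suppose
  that $(m_n)$ does not tend to zero for some $x$. By (a),
  $s_n=a_1+\dots+a_n\to\infty$. But then
  $m_{n+1}\le\mu\{\abs{x}>s_n\}\to0$, a contradiction. So every $x$ is
  admissible. The same holds for $(G,F)$, and $H$ is a bijection by
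  Lemma~\ref{layers}\eqref{layers-sym}. Next,
  \begin{displaymath}
    Hx-(y_n+x-x_n)=\sum_{i>n}(q_i-p_i).
  \end{displaymath}
  If $i$ is the first index of a non-zero term, the sum is dominated
  by $\ell_i$ outside $\{\ell_i=1\}$. By (a), its distance from zero
  is at most $m_i<4\varepsilon_n$. Hence $H$ is a uniform limit of the
  uniformly continuous maps $x\mapsto y_n+x-x_n$. The same argument
  applies to $H^{-1}$.

  \emph{Claim 2: $H$ maps bounded subsets of $X$ to bounded subsets of
    $Y$.} Let $N_X(x)\le R$. By (c), $nm_n\le m_1+\dots+m_n\le4R$. Fix
  an integer $k\ge16R^2$. Then $m_n\le\varepsilon_n$ for $n\ge k$, so
  $N_Y(y_n)-N_X(x_n)$ is constant for $n\ge k$ by (b). Since $Y$ is a
  KB-space and $\abs{y_n}\uparrow\abs{Hx}$, we conclude that $Hx\in Y$
  and
  \begin{equation}\label{defect}
    N_Y(Hx)=N_X(x)+N_Y(y_k)-N_X(x_k).
  \end{equation}
  This proves the claim, as $\abs{y_k}\le k\one$.

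  \emph{Claim 3: $H\colon X\to Y$ is norm continuous.} Let
  $x^{(i)}\to x$ in the norm of $X$, and put $f_i=Hx^{(i)}$ and
  $f=Hx$. Then $f_i\to f$ in measure. By \eqref{defect} and
  Lemma~\ref{layers}\eqref{layers-uc}, $N_Y(f_i)\to N_Y(f)$. Each
  summand of $N_Y$ is lower semicontinuous in measure, so each summand
  converges separately. That is,
  $\norm{f_i-T_jf_i}_Y\to\norm{f-T_jf}_Y$ for every $j$. Since
  $T_jf_i\to T_jf$ in norm, we get
  $\limsup_i\norm{f_i-f}_Y\le2\norm{f-T_jf}_Y$, and the right side
  tends to zero as $j\to\infty$.

  By symmetry, Claims 2 and 3 also hold for $H^{-1}$.
\end{proof}

In particular, the theorem applies to any two separable non-atomic
KB-spaces. The map $H$ preserves signs and supports. It cannot in
general be linear: a linear un-homeomorphism is an isomorphism of
Banach spaces by the Closed Graph Theorem.

\section{Unit balls}\label{sec:balls}

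In this section we classify the unit balls of KB-spaces with weak
units. With a different pair of scales, the preceding construction
preserves the given norms exactly.

\begin{proposition}\label{normpres}
  Let $X$ and $Y$ be as in Theorem~\ref{mazur}. There is a norm
  preserving bijection $X\to Y$ which restricts to a un-uniform
  homeomorphism of $B_X$ onto $B_Y$.
\end{proposition}

\begin{proof}
  Represent $X$ and $Y$ over the same $\mu$. Put
  \begin{displaymath}
    \rho(f)=\int\frac{\abs{f}}{1+\abs{f}},\qquad
    Sf=\bigl(1+\rho(f)\bigr)f.
  \end{displaymath}
  Note that $\abs{\rho(f)-\rho(g)}\le d(f,g)$. The function
  $\lambda\mapsto\lambda-\rho(g/\lambda)$ grows at least as fast as
  $\lambda$. So the equation $\lambda=1+\rho(g/\lambda)$ has a unique
  solution $\lambda(g)\in[1,2]$, and
  $\abs{\lambda(g)-\lambda(g')}\le d(g,g')$. It follows that $S$ is a
  bijection of $L_0$ with inverse $g\mapsto g/\lambda(g)$, and that
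  $S$ and $S^{-1}$ are uniformly continuous on sets bounded in measure.

  This time, let $N_X(f)=\norm{Sf}_X$ and
  $F_n(u,p)=N_X(\abs{u}+\abs{p})-N_X(u)$. If $0\le f\le f'\le(n+1)\one$
  then
  \begin{displaymath}
    N_X(f')-N_X(f)\ge\bigl(\rho(f')-\rho(f)\bigr)\norm{f'}_X
    \ge\frac{\norm{f'-f}_{L_1(\mu)}\norm{f'-f}_X}{(n+2)^2},
  \end{displaymath}
  so $F$ is a scale. Define $N_Y$ and $G$ in the same way. By
  \eqref{balance}, $N_Y(y_n)=N_X(x_n)$ for all $n$. For $x\in X$, this
  gives $\norm{y_n}_Y\le2\norm{x}_X$ and
  \begin{displaymath}
    nm_n\le\int\bigl(\abs{x_n}+\abs{y_n}\bigr)\le C\norm{x}_X,
  \end{displaymath}
  where $C$ does not depend on $x$. Hence $x$ is admissible. Since $Y$
  is a KB-space, $Hx\in Y$ and $N_Y(Hx)=N_X(x)$. It follows from
  $d(Hx,y_n)\le C\norm{x}_X/n$ and Lemma~\ref{layers} that $H$ is
  uniformly continuous on norm bounded sets. By symmetry, $H$ is a
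  bijection onto $Y$ whose inverse has the same properties. The
  required map is $SHS^{-1}$.
\end{proof}

Let $\tau(X)$ be the least infinite cardinal which is strictly greater
than the cardinality of every subset of $B_X$ that is uniformly
discrete for the un-uniformity.

\begin{theorem}\label{balls}
  Let $X$ and $Y$ be infinite-dimensional KB-spaces with weak units.
  Then $B_X$ and $B_Y$ are un-uniformly homeomorphic iff
  $\tau(X)=\tau(Y)$, and in this case the homeomorphism may be chosen
  to preserve the norm. In particular, if $X$ is separable then $B_X$
  is un-uniformly homeomorphic to $B_{\ell_2}$ when $X$ is atomic, and
  to $B_{L_2[0,1]}$ otherwise.
\end{theorem}

\begin{proof}
  Necessity is clear. By Proposition~\ref{normpres}, we may assume
  that $X=L_2(\mu)$ and $Y=L_2(\nu)$.

  We consider Hilbert spaces equipped with an additional weaker linear
  topology. On $L_2$-spaces this is convergence in measure; on
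  subspaces, the relative topology; on countable $\ell_2$-sums, the
  coordinatewise one. Write $E\sim E'$ if there is a linear isometry
  of $E$ onto $E'$ which, together with its inverse, preserves bounded
  null sequences of these topologies. Such an isometry is a uniform
  homeomorphism of the balls, and $\sim$ passes to countable
  $\ell_2$-sums.

  Put $E_\kappa=L_2(\{0,1\}^\kappa)$, where $\kappa$ is zero or an
  infinite cardinal. By Maharam's Theorem \cite{Mah42},
  $X\sim\bigoplus_iE_{\kappa_i}$ for a countable family $(\kappa_i)$,
  the \emph{types} of $\mu$; atoms have type zero. If all types are
  zero, then $B_X$ is un-compact and $\tau(X)=\aleph_0$. Otherwise,
  $\tau(X)=\sup_i\kappa_i^+$. Indeed, for infinite $\kappa_i$ the
  coordinate functions of $E_{\kappa_i}$ form a uniformly discrete set
  of size $\kappa_i$. Conversely, a uniformly discrete set remains so
  after projection onto a suitable finite number of summands.

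  Let $\kappa$ be infinite. Splitting the measure space gives
  $E_\kappa\sim\bigoplus_\N E_\kappa$. For $\lambda\le\kappa$, let $P$
  be the conditional expectation onto $\lambda$ of the coordinates. It
  is an $L_1$-contraction, and convergence in measure is
  $L_1$-convergence on $L_2$-bounded sets. So
  $E_\kappa\sim E_\lambda\oplus\ker P$. Pe{\l}czy\'nski's decomposition
  argument now gives
  \begin{displaymath}
    E_\kappa\sim\Bigl(\bigoplus_\N E_\lambda\Bigr)\oplus
    \Bigl(\bigoplus_\N\ker P\Bigr)\sim E_\lambda\oplus E_\kappa.
  \end{displaymath}
  Using $E_\kappa\sim\bigoplus_\N E_\kappa$ again, we see that
  $E_\kappa$ absorbs any countable sum of spaces $E_\lambda$ with
  $\lambda\le\kappa$.

  If $\tau(X)=\tau(Y)=\aleph_0$, both spaces are $\ell_2$. If
  $\tau(X)=\tau(Y)>\aleph_0$, every type of $\nu$ is dominated by an
  infinite type of $\mu$, and conversely. Hence
  $X\sim X\oplus Y\sim Y$.
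\end{proof}

\begin{example}
  Weak units cannot be dispensed with. For uncountable $\Gamma$, the
  KB-spaces $\ell_2(\Gamma)$ and
  $\ell_2(\Gamma)\oplus_\infty\ell_2(\Gamma)$ are lattice isomorphic.
  On their balls, the un-topology is the weak topology. These balls
  are not homeomorphic, by a theorem of Avil\'es and Kalenda
  \cite{AK09}.
\end{example}

\section{Un-uniform homeomorphisms}\label{sec:unif}

We now turn to order continuous lattices which need not be KB-spaces.
The main results of this section are Theorems~\ref{same-bands}
and~\ref{unif}. We first show that the un-topology detects whether the
ball is un-complete.

For $l\ge0$, let $\lambda_l$ be the function on $[0,1]$ which equals
$1$ at $2^{-l}$, vanishes at $0$ and at all the other points $2^{-i}$,
and is affine between consecutive points $2^{-i}$. These functions are
Lipschitz, and their sum is $1$ on $(0,1]$. The next lemma is a
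standard fact.

\begin{lemma}\label{reduce}
  If $S$ is an $F_{\sigma\delta}$ subset of a metric space $Z$, there
  are Lipschitz functions $\beta_j\colon Z\to[0,1]$ such that $z\in S$
  iff $\beta_j(z)\to0$.
\end{lemma}

\begin{proof}
  Write $S=\bigcap_n\bigcup_mC_{n,m}$, where the sets $C_{n,m}$ are
  closed and increase with $m$. Enumerate the functions
  $2^{-n}\lambda_l\bigl(\dist(z,C_{n,m})\wedge1\bigr)$ in one
  sequence. If $z\in S$, then for each $n$ only finitely many of them
  are non-zero at $z$. If $z\notin S$, then for some $n$ infinitely
  many of them are at least $2^{-n-1}$ at $z$.
\end{proof}

\begin{lemma}\label{c0-seq}
  Suppose that $X$ has a quasi-interior point $e$ and $B_X$ is not
  un-complete. There are $y_j\in X_+$ with
  $\norm{y_j\wedge e}\le2^{-j}$ such that, for $\beta\in[0,1]^\N$, the
  sum $\sum_j\beta_jy_j\in\widehat X$ lies in $X$ iff $\beta_j\to0$.
\end{lemma}

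\begin{proof}
  Since $B_X$ is un-closed, its closure in $\widehat X$ contains some
  $g\notin X$. By Lemma~\ref{trunc}, there are $\eta>0$ and integers
  $2^j\le n_j<m_j<n_{j+1}$ such that $y_j=\abs{T_{m_j}g-T_{n_j}g}$ has
  norm at least $\eta$. For $x\in B_X$ and $n<m$, we have
  \begin{displaymath}
    \abs{T_mx-T_nx}=\abs{T_mx}-\abs{T_nx},\qquad
    \abs{T_mx-T_nx}\wedge e\le\tfrac1n\abs{x}.
  \end{displaymath}
  Letting $x\to g$, we get $\norm{y_j\wedge e}\le2^{-j}$ and
  $\norm{y_1+\dots+y_j}\le\norm{T_{m_j}g}\le1$. So the series converges
  in norm when $\beta_j\to0$. Conversely, if its sum is in $X$, then
  it converges in norm by Theorem~\ref{KMT}\eqref{K-mon}, and
  $\beta_j\to0$.
\end{proof}

\begin{proposition}\label{invariant}
  Let $X$ have a quasi-interior point. Then $B_X$ is un-complete iff
  $X$, with its un-topology, is a countable union of completely
  metrizable subspaces.
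\end{proposition}

\begin{proof}
  For the forward implication, write $X=\bigcup_nnB_X$. Conversely,
  such a union is a $G_{\delta\sigma}$ subset of $\widehat X$. If
  $B_X$ were not un-complete then, by the two lemmas, every
  $F_{\sigma\delta}$ subset of $[0,1]$ would be the preimage of $X$
  under a continuous map into $\widehat X$. But not all such sets are
  $G_{\delta\sigma}$.
\end{proof}

\subsection*{Extending uniform embeddings}
Our next goal is a uniform version of the uniqueness theorem for
absorbing sets. The plan of the proof comes from the topological theory
\cite{BM86,DvMM92}, and the three shears in Lemma~\ref{unknot} are due
to Klee \cite{Kle55}. The additional task is to keep all maps and their
inverses uniformly continuous.

Assume that $L_0$ is infinite-dimensional. In the next four lemmas,
\emph{bounded} means bounded in measure, and a map is bounded if its
range is. Uniform limits of bounded maps are bounded. Composition with
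a continuous function $\R\to\R$ preserves bounded sets and is uniformly
continuous on them. A \term{uniform embedding} is a uniform
homeomorphism onto its range. Let $\mathcal H$ be the group of uniform
homeomorphisms $h$ of $L_0$ for which $h-\mathrm{id}$ is bounded, and
put $\abs{h}_0=\sup_fd(hf,f)$.

\begin{lemma}\label{extend}
  Let $Z\subseteq L_0$, and let $\varphi\colon Z\to L_0$ be bounded
  and uniformly continuous, with $\abs{\varphi(z)}_0\le\delta$ for all
  $z$, where $\delta>0$. Then $\varphi$ has a bounded uniformly
  continuous extension to $L_0$ with
  $\abs{\varphi(f)}_0\le(2\delta)^{1/4}$ for all $f$.
\end{lemma}

\begin{proof}
  Since $\varphi(Z)$ is bounded, there is an odd increasing
  homeomorphism $\theta$ of $\R$, equal to the identity on $[-1,1]$,
  which grows so slowly that $\int(\theta(f)^4-1)^+\le\delta$ for all
  $f\in\varphi(Z)$. Then $\theta\circ\varphi$ takes values in the set
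  $C=\{g:\int g^4\le2\delta\}$. This is a closed convex subset of
  $L_2(\mu)$ on which $d$ and the $L_2$-norm are uniformly equivalent.
  Hence
  \begin{displaymath}
    \bignorm{\theta(\varphi(z))-\theta(\varphi(z'))}_{L_2(\mu)}
    \le\omega\bigl(d(z,z')\bigr)^{1/2}
  \end{displaymath}
  for some continuous, concave, strictly increasing $\omega$ with
  $\omega(0)=0$. Note that $\omega\circ d$ is a metric. By Minty's
  Theorem \cite{Min70}, a $\frac12$-H\"older map from a subset of any
  metric space into a Hilbert space extends to the whole space with
  the same constant. Compose such an extension with the nearest point
  projection onto $C$ and then with $\theta^{-1}$. It remains to note
  that $\abs{\theta^{-1}(g)}_0=\abs{g}_0\le(2\delta)^{1/4}$ for $g\in C$.
\end{proof}

\begin{lemma}\label{codes}
  There are disjoint measurable sets $A_k$, $k\in\N$, and linear
  topological embeddings $J_k\colon L_0\to L_0(A_k)$ with
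  $\norm{J_kf}_\infty\le\norm{f}_\infty$. If $Y$ is a K\"othe space
  which is not a KB-space, we may also arrange that $Y_+$ contains a
  disjoint sequence $(y_j)$, equivalent to the unit basis of $c_0$,
  which vanishes on every $A_k$.
\end{lemma}

\begin{proof}
  We prove the second statement; for the first, ignore the $y_j$.
  Start with any disjoint positive sequence $(y_j)$ equivalent to the
  basis of $c_0$ \cite[Theorem~4.60]{AB06}. If $\mu$ is purely atomic,
  discard every other $y_j$, and split the atoms thus freed into
  infinitely many infinite sets $A_k$.

  Otherwise, let $\Omega_i$ be the countably many homogeneous
  non-atomic components of $\mu$ given by Maharam's Theorem. By order
  continuity, we may remove from $\supp y_j$ a part of positive
  measure of each non-null set $\Omega_i\cap\supp y_j$, while keeping
  at least half of the norm of $y_j$. The new sequence is still
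  equivalent to the basis of $c_0$, and the set where it vanishes
  meets every $\Omega_i$ in positive measure. Split this set into sets
  $A_k$ with the same property. Every non-null subset of $\Omega_i$
  has the same measure algebra as $\Omega_i$, up to scaling. Let $J_k$
  copy the restriction of $f$ to $\Omega_i$ onto a part of
  $A_k\cap\Omega_i$, and write the values of $f$ at the atoms as
  constants on further disjoint parts of $A_k$.
\end{proof}

Put $c_k(f)=J_k(\arctan f)$. This map is uniformly continuous,
satisfies $\abs{c_k(f)}\le2\chi_{A_k}$, and is a uniform embedding on
every bounded set.

\begin{lemma}\label{unknot}
  Let $Z\subseteq L_0$ be bounded, $\delta>0$, and let
  $u\colon Z\to L_0$ be a bounded uniform embedding with
  $d(uz,z)\le\delta$ for all $z\in Z$. Then $u$ extends to some
  $h\in\mathcal H$ with $\abs{h}_0\le4\delta+(6\delta)^{1/4}$.
\end{lemma}

\begin{proof}
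  Choose $k$ with $\mu\bigl(\bigcup_{i\ge k}A_i\bigr)\le\delta$. Put
  $A=A_k$, $Pf=f\chi_{\Omega\setminus A}$, and $Z_0=Z\cup u(Z)$. We
  first find $g\in\mathcal H$ with $\abs{g}_0\le\delta$ and
  $g(Z_0)\subseteq PL_0$.

  For $i>k$, choose $\eta_i>0$ such that $\abs{J_if}_0\le2\eta_i$
  implies $\abs{f}_0\le\frac1i$. Then choose $M_i>0$ such that
  $\abs{(z-z')/M_i}_0\le\eta_i$ for all $z,z'\in Z_0$. Put
  \begin{displaymath}
    g_1f=f+\sum_{i>k}M_i\,c_i(f\chi_A).
  \end{displaymath}
  The series converges uniformly and does not change $f\chi_A$, so
  $g_1\in\mathcal H$. Suppose that $z_n,z_n'\in Z_0$ and
  $Pg_1z_n-Pg_1z_n'\to0$. Restricting to $A_i$ and dividing by $M_i$,
  we get
  \begin{displaymath}
    \limsup_n\,d\bigl(\arctan(z_n\chi_A),\arctan(z_n'\chi_A)\bigr)
    \le\tfrac1i
  \end{displaymath}
  for every $i>k$. Since $Z_0$ is bounded, $(z_n-z_n')\chi_A\to0$.
  Thus $Pg_1z\mapsto z\chi_A$ is a well defined, bounded, uniformly
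  continuous map on $Pg_1(Z_0)$. Extend it by Lemma~\ref{extend} to a
  map $\xi$, and put $g_2f=f-\chi_A\,\xi(Pf)$. Then $g=g_2g_1$ is as
  required, because it changes functions only on $\bigcup_{i\ge k}A_i$.

  Let $v=gug^{-1}$ on $Z'=g(Z)$, so that $d(vz,z)\le3\delta$. By
  Lemma~\ref{extend}, there are bounded uniformly continuous maps
  $\varphi$ and $\psi$ on $L_0$ with
  $\abs{\varphi(f)}_0\le(6\delta)^{1/4}$ for all $f$, and
  \begin{displaymath}
    \varphi(c_kz)=vz-z,\qquad\psi(vz)=c_kz\qquad(z\in Z').
  \end{displaymath}
  The maps
  \begin{displaymath}
    h_1f=f+c_k(Pf),\quad h_2f=f+P\varphi(f\chi_A),\quad
    h_3f=f-\chi_A\,\psi(Pf)
  \end{displaymath}
  belong to $\mathcal H$. Applied in turn to $z\in Z'$, they give
  $z+c_kz$, $vz+c_kz$, and $vz$. So $h=g^{-1}h_3h_2h_1g$ extends $u$
  and satisfies the estimate.
\end{proof}

\begin{lemma}\label{universal}
  Let $Y$ be a K\"othe space which is not a KB-space, and let
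  $0<\delta\le1$. Let $Z\subseteq L_0$ be bounded, $K$ a non-empty
  closed subset of $Z$, and $S$ an $F_{\sigma\delta}$ subset of $Z$.
  There is a bounded uniform embedding $u\colon Z\to L_0$ such that
  $d(uz,z)\le\delta$ on $Z$, $u$ is the identity on $K$, and for
  $z\in Z\setminus K$ we have $uz\in Y$ iff $z\in S$.
\end{lemma}

\begin{proof}
  Take $\beta_j$ from Lemma~\ref{reduce}, and $A_k$ and $y_j$ from
  Lemma~\ref{codes}. The map
  \begin{displaymath}
    b(z)=\sum_ic_i(z)+\sum_j\beta_j(z)y_j
  \end{displaymath}
  is bounded and uniformly continuous. The first sum lies in
  $L_\infty(\mu)$, and $Y$ is order continuous, so $b(z)\in Y$ iff
  $z\in S$. The sets $D_k=\bigcup_{i\ge k}(A_i\cup\supp y_i)$ decrease,
  and $\mu(D_k)\to0$. Since $Z$ is bounded, we can choose
  $k_0<k_1<\cdots$ and numbers $t_m$ so that
  \begin{displaymath}
    u_m(z)=(T_{t_m}z)\chi_{\Omega\setminus D_{k_m}}+b(z)\chi_{D_{k_m}}
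  \end{displaymath}
  satisfies $d(u_mz,z)\le2^{-m-4}\delta$ on $Z$. Put $r(z)=\dist(z,K)$
  and
  \begin{displaymath}
    uz=z+\sum_{m\ge0}\lambda_m\bigl(r(z)\bigr)(u_mz-z).
  \end{displaymath}
  The series converges uniformly, and its terms are bounded and
  uniformly continuous. Hence $u$ is bounded and uniformly continuous,
  and it fixes $K$.

  If $2^{-m-1}\le r(z)\le2^{-m}$, then $uz$ is a convex combination of
  $u_mz$ and $u_{m+1}z$. Therefore $d(uz,z)\le\frac14\delta r(z)$ and
  $uz=b(z)$ on $D_{k_{m+1}}$. Outside this set, both $uz$ and $b(z)$
  are dominated by a constant plus finitely many $y_j$. It follows
  that $uz\in Y$ iff $z\in S$.

  Finally, suppose that $d(uz_n,uz_n')\to0$ while
  $d(z_n,z_n')\ge\varepsilon>0$. We may assume that
  $r(z_n)\ge r(z_n')$. Then $d(z_n,z_n')\le\frac12r(z_n)+o(1)$, so that
  \begin{displaymath}
    r(z_n')\ge r(z_n)-d(z_n,z_n')\ge d(z_n,z_n')-o(1)\ge\varepsilon-o(1).
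  \end{displaymath}
  Hence there is $k$ such that, for all large $n$, the restrictions of
  $uz_n$ and $uz_n'$ to $A_k$ are $c_k(z_n)$ and $c_k(z_n')$. This is
  impossible, because $c_k$ is a uniform embedding on $Z$.
\end{proof}

\begin{theorem}\label{same-bands}
  Let $X$ and $Y$ be order continuous Banach lattices with weak units
  whose Boolean algebras of bands are isomorphic. They are
  un-uniformly homeomorphic iff both or neither are KB-spaces.
\end{theorem}

\begin{proof}
  Necessity follows from Proposition~\ref{invariant} and
  Theorem~\ref{KMT}\eqref{K-ball}. The case of two KB-spaces is
  Theorem~\ref{mazur}. Suppose that neither is a KB-space, and
  represent both over $\mu$. The closures $E_n$ and $E_n'$ of $nB_X$
  and $nB_Y$ in $L_0$ are bounded in measure. Starting from
  $H_0=\mathrm{id}$ and $K_0=\{0\}$, we construct $H_n\in\mathcal H$
  and closed sets $K_n$, bounded in measure, such that:
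  \begin{enumerate}
  \item\label{bf1} for $x\in K_n$, we have $x\in X$ iff $H_nx\in Y$;
  \item\label{bf2} $K_n\subseteq K_{n+1}$ and $H_{n+1}=H_n$ on $K_n$;
  \item\label{bf3} $d(H_{n+1}f,H_nf)\le2^{-n}$ and
    $d(H_{n+1}^{-1}f,H_n^{-1}f)\le2^{-n}$ for all $f$;
  \item\label{bf4} $E_n\subseteq K_n$ for odd $n$, and
    $E_n'\subseteq H_n(K_n)$ for even $n$.
  \end{enumerate}
  If $n+1$ is odd, put $K_{n+1}=K_n\cup E_{n+1}$. Apply
  Lemma~\ref{universal} to
  \begin{displaymath}
    Z=H_n(K_{n+1}),\qquad K=H_n(K_n),\qquad S=H_n(K_{n+1}\cap X);
  \end{displaymath}
  the last set is $F_{\sigma\delta}$ by Lemma~\ref{trunc}. Extend the
  resulting embedding to $h\in\mathcal H$ by Lemma~\ref{unknot}, and
  put $H_{n+1}=hH_n$. Since $H_n^{-1}$ is uniformly continuous,
  \eqref{bf3} holds if $\delta$ is small enough. If $n+1$ is even,
  proceed in the same way with $X$ and $Y$ interchanged, using
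  $H_n^{-1}$ and $H_n(K_n)$ in place of $H_n$ and $K_n$.

  By \eqref{bf3}, the sequences $(H_n)$ and $(H_n^{-1})$ converge
  uniformly. Their limits are uniformly continuous and mutually
  inverse. By \eqref{bf2}, the limit $H$ of $(H_n)$ agrees with $H_n$
  on $K_n$. Now \eqref{bf1} and \eqref{bf4} give $H(X)=Y$.
\end{proof}

By the \term{number of atoms} of $X$ we mean the cardinality of a
maximal disjoint family of atoms.

\begin{theorem}\label{unif}
  Two separable order continuous Banach lattices are un-uniformly
  homeomorphic iff they have the same number of atoms, both or neither
  are atomic, and both or neither are KB-spaces. Thus, writing $L_1$
  for $L_1[0,1]$, each infinite-dimensional one is un-uniformly
  homeomorphic to exactly one of
  \begin{displaymath}
    \ell_1,\quad c_0,\quad L_1\oplus\ell_1,\quad L_1\oplus c_0,\quad
    L_1\oplus\R^n,\quad c_0(L_1)\oplus\R^n\qquad(n\ge0).
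  \end{displaymath}
\end{theorem}

\begin{proof}
  A separable measure algebra is determined, as a Boolean algebra, by
  its number of atoms and by whether it has a non-atomic part. So
  sufficiency follows from Theorem~\ref{same-bands}.

  The KB-property is preserved by Proposition~\ref{invariant}. A
  un-uniform homeomorphism extends to a uniform homeomorphism $h$ of
  the completions. These have the form $\R^n\times V$ and
  $\R^{n'}\times V'$, where $n,n'\le\aleph_0$ are the numbers of atoms
  and $V,V'$ are the $L_0$-spaces of the non-atomic parts. By changing
  a function on one set of small measure at a time, we can join any
  two points of $V$ by an $\varepsilon$-chain whose number of steps
  depends only on $\varepsilon$.

  Call a subset of $\R^n\times V$ \emph{tame} if every uniformly
  continuous real function on $\R^n\times V$ is bounded on it. By the
  preceding observation, a set is tame iff each coordinate of $\R^n$
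  is bounded on it. Hence $V=\{0\}$ iff all closed tame sets are
  compact, and $n$ is finite iff some tame set has non-empty interior.
  Both conditions are preserved by $h$.

  Suppose that $n$ and $n'$ are finite, and let $\pi$ and $\pi'$ be
  the projections onto $\R^n$ and $\R^{n'}$. Using chains again, we
  find $C$ with
  \begin{displaymath}
    \norm{\pi'hf-\pi'hg}\le C\bigl(\norm{\pi f-\pi g}+1\bigr)
  \end{displaymath}
  for all $f$ and $g$, and similarly for $h^{-1}$. So
  $a\mapsto\pi'h(a,0)$ is a quasi-isometry from $\R^n$ to $\R^{n'}$,
  with coarse inverse $a'\mapsto\pi h^{-1}(a',0)$. Hence $n=n'$.
\end{proof}

Outside the class of KB-spaces, norm continuity cannot be added as in
Theorem~\ref{mazur}.

\begin{example}
  The lattices $c_0\oplus\ell_1$ and $c_0$ are un-uniformly
  homeomorphic, but \emph{no bijection between them is both a
    un-homeomorphism and a norm homeomorphism}. Suppose that
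  $b\colon c_0\oplus\ell_1\to c_0$ is such a bijection, with $b(0)=0$.
  For $\eta>0$, the set
  \begin{displaymath}
    P=\bigl\{a\in\ell_1:a\ge0,\ \norm{a}\le1,\
    \norm{b(a)}\le\eta(1+\norm{a})\bigr\}
  \end{displaymath}
  is norm closed, so it has a maximal element $a$ by Zorn's Lemma.
  Suppose that $\norm{a}<1$. Choose $0<\delta\le1-\norm{a}$ so that
  $\norm{b(a+\delta e_n)-b(a)}\le\eta$ for all $n$. These differences
  tend to zero coordinatewise, so
  \begin{displaymath}
    \limsup_n\norm{b(a+\delta e_n)}\le\max\bigl(\norm{b(a)},\eta\bigr)
    \le\eta(1+\norm{a}).
  \end{displaymath}
  Then $a+\delta e_n\in P$ for large $n$, contrary to maximality. Thus
  $\norm{a}=1$ and $\norm{b(a)}\le2\eta$. As $\eta$ is arbitrary,
  $b^{-1}$ is not norm continuous.
\end{example}

\section{Un-homeomorphisms}\label{sec:top}

In this section we drop order continuity and show that only four
topological types occur. All Banach lattices here are separable, so
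they have quasi-interior points, and they carry the un-topology unless
we say otherwise. The symbol $\cong$ means ``is homeomorphic to''.

A closed subset of a metrizable space $V$ is a \term{Z-set} if every
continuous map of the Hilbert cube into $V$ is a uniform limit of
continuous maps which miss it. A subset $W$ of $M$ is \term{homotopy
  dense} if some homotopy of $M$ starts at the identity and takes
values in $W$ at all positive times. Let $\mathcal M_1$ be the class of
Polish spaces, and $\mathcal M_2$ the class of spaces homeomorphic to
$F_{\sigma\delta}$ subsets of the Hilbert cube. We use the uniqueness
theorem of Bestvina and Mogilski in the following form; see also
\cite[Chapter~1]{BRZ96}.

\begin{theorem}(\cite[Proposition~2.2 and Theorem~3.1]{BM86})\label{BM}
  Let $\mathcal C$ be $\mathcal M_1$ or $\mathcal M_2$. Up to
  homeomorphism, there is at most one space $W$ such that:
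  \begin{enumerate}
  \item\label{BM1} $W$ is homotopy dense in a space homeomorphic to
    $\ell_2$;
  \item\label{BM2} $W$ is a countable union of Z-sets which belong to
    $\mathcal C$;
  \item\label{BM3} if $V\subseteq W$ is open, $\mathcal U$ is an open
    cover of $V$, and $C\in\mathcal C$, then every continuous map
    $C\to V$ is $\mathcal U$-close to an embedding onto a Z-set of $V$.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{absorb}
  Suppose that $X$ has no strong unit. Then $W=X\times\R^\N$ satisfies
  the conditions of Theorem~\ref{BM}, with $\mathcal C=\mathcal M_1$
  if $B_X$ is un-complete and with $\mathcal C=\mathcal M_2$ otherwise.
\end{lemma}

\begin{proof}
  Fix a quasi-interior point $e$. Lemma~\ref{trunc} and a partition of
  unity give the following. For a metrizable space $P$ and continuous
  maps $f\colon P\to\widehat X$ and $\delta\colon P\to(0,\infty)$,
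  there is a continuous $t\colon P\to[1,\infty)$ such that
  \begin{equation}\label{small}
    d_e\bigl(T_sf(p),f(p)\bigr)\le\tfrac14\delta(p)
    \quad\text{whenever }s\ge t(p).
  \end{equation}

  \eqref{BM1} Take $f=\mathrm{id}$ in \eqref{small}. We see that the
  identity of $\widehat X$ is homotopic, by homotopies that are small
  with respect to any given open cover, to maps which factor through
  the Banach space $(X,\norm{\cdot})$. By Hanner's domination theorem
  \cite{Han51}, $\widehat X$ is an absolute neighborhood retract.
  Being contractible, it is an absolute retract. The product of a
  Polish absolute retract with $\R^\N$ is homeomorphic to $\ell_2$
  \cite{Tor74}, so $M=\widehat X\times\R^\N\cong\ell_2$. The maps
  $T_{1/s}\times\mathrm{id}$, $0\le s\le1$, show that $W$ is homotopy
  dense in $M$.

  \eqref{BM2} The closed sets $nB_X\times\R^\N$ cover $W$. They belong
  to $\mathcal C$, by Lemma~\ref{trunc} in the second case. Take
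  $(v_k)$ from Theorem~\ref{KMT}\eqref{K-unb}. A continuous map $f$ of
  the Hilbert cube into $X$ is approximated by $T_tf+v_k$ for large
  $t$ and $k$, and this map misses $nB_X$ once
  $\norm{v_k}>n+t\norm{e}$. So our sets are Z-sets.

  \eqref{BM3} Give $M$ the metric
  $d_e(g,g')+\sum_{i\ge1}2^{-i}(\abs{s_i-s_i'}\wedge1)$. Extend each
  $U\in\mathcal U$ to an open subset $\widetilde U$ of $M$ with
  $\widetilde U\cap W=U$, and let $\widetilde V$ be the union of these
  sets. The function
  \begin{displaymath}
    \varepsilon(m)=\tfrac12\sup_{U\in\mathcal U}
    \bigl(\dist(m,M\setminus\widetilde U)\wedge1\bigr)
  \end{displaymath}
  is $\frac12$-Lipschitz. It is positive on $\widetilde V$, and for
  $m\in\widetilde V$ the closed ball of radius $\varepsilon(m)$ about
  $m$ lies in some $\widetilde U$.

  Let $f\colon C\to V$ be continuous. If $\mathcal C=\mathcal M_1$,
  put $P=C$. Otherwise, regard $C$ as an $F_{\sigma\delta}$ subset of
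  the Hilbert cube. Since $\widetilde V$ is Polish, $f$ extends to a
  continuous map $P\to\widetilde V$ on a $G_\delta$ set $P\supseteq C$.
  In both cases $P$ is Polish. Write $f=(f_1,f_2)$ and
  $\delta=\varepsilon\circ f$, and choose $t$ for $f_1$ and $\delta$
  as in \eqref{small}. Choose continuous $\alpha_i\colon P\to[0,1]$
  with $\alpha_i(p)=0$ if $2^{-i}\ge\delta(p)/8$ and $\alpha_i(p)=1$
  if $2^{-i}\le\delta(p)/16$. Fix a closed embedding of $P$ into
  $\R^\N$. Let $(\kappa_i)$ list its coordinate functions and the zero
  function, each infinitely often. Define $g=(g_1,g_2)\colon P\to M$ by
  \begin{align*}
    g_1(p)&=T_{t(p)}f_1(p)+\sum_i\alpha_i(p)\beta_i(p)y_i,\\
    g_2(p)_i&=\bigl(1-\alpha_i(p)\bigr)f_2(p)_i+\alpha_i(p)\kappa_i(p).
  \end{align*}
  Here the sum is omitted if $\mathcal C=\mathcal M_1$. Otherwise, the
  $y_i$ come from Lemma~\ref{c0-seq}, and the $\beta_i$ from
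  Lemma~\ref{reduce} applied to $C\subseteq P$.

  The map $g$ is continuous, and $g(p)$ is within $\delta(p)$ of
  $f(p)$. Since $\alpha_i(p)=1$ for large $i$, we have $g^{-1}(W)=C$,
  and $g$ is injective. Suppose that $g(p_k)$ converges in
  $\widetilde V$. It follows from
  $\varepsilon(g(p_k))\le\frac32\delta(p_k)$ that
  $\inf_k\delta(p_k)>0$. So for all large $i$ we have
  $g_2(p_k)_i=\kappa_i(p_k)$ for every $k$, and therefore $(p_k)$
  converges in $P$. Thus $g$ is a closed embedding into
  $\widetilde V$, and its restriction to $C$ is a closed embedding
  into $V$ which is $\mathcal U$-close to $f$. Each $g_2(p)$ has
  infinitely many zero coordinates. Any continuous map of the Hilbert
  cube into $V$ can be approximated by setting all sufficiently late
  coordinates in $\R^\N$ equal to $1$. Hence $g(C)$ is a Z-set of $V$.
\end{proof}

\begin{lemma}\label{factor}
  If $X$ is not an atomic KB-space, then $X\cong X\times\R^\N$.
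\end{lemma}

\begin{proof}
  Suppose first that $X$ has an infinite-dimensional norm closed
  subspace $E$ on which the un-topology is the norm topology. Then $E$
  is a closed locally convex subspace of the complete metric linear
  space $\widehat X$. By Michael's theorem
  \cite[Proposition~II.7.1]{BP75}, the quotient map
  $\pi\colon\widehat X\to\widehat X/E$ has a continuous right inverse
  $s$. The map $x\mapsto(\pi x,x-s\pi x)$ is a homeomorphism of $X$
  onto $\pi(X)\times E$. By the Anderson--Kadec Theorem \cite{BP75},
  $E\cong\R^\N\cong E\times\R^\N$, which proves the lemma in this case.

  If $X$ is not order continuous, some interval $[0,u]$ contains a
  disjoint sequence $(x_n)$ with $\eta=\inf\norm{x_n}>0$
  \cite[Theorem~4.14]{AB06}. For $x=\sum a_nx_n$ with $a\in c_0$, we
  have $\eta\norm{a}_\infty\le\norm{x}\le\norm{u}\norm{a}_\infty$ and
  $\bignorm{\abs{x}\wedge u}\ge\eta(\norm{a}_\infty\wedge1)$. So the
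  closed span of $(x_n)$ can serve as $E$.

  If $X$ is order continuous and not atomic, Theorem~\ref{unif} allows
  us to assume that $L_1[0,1]$ is a projection band in $X$. Let $E$ be
  the closed span of the Rademacher functions. On $E$, convergence in
  measure is norm convergence, by the Khintchine and Paley--Zygmund
  inequalities.

  In the remaining case, $X\cong c_0$ by Theorem~\ref{unif}, and the
  un-topology of $c_0$ is the coordinatewise one. By \cite{DMM91},
  $c_0\cong\sigma^\N$, where $\sigma\subseteq\R^\N$ is the space of
  finitely supported sequences. Since $\sigma\times\R\cong\sigma$, we
  have $\sigma^\N\times\R^\N\cong\sigma^\N$.
\end{proof}

\begin{theorem}\label{four}
  Every separable infinite-dimensional Banach lattice $X$ is
  un-homeomorphic to exactly one of the following:
  \begin{enumerate}
  \item $C[0,1]$, when $X$ has a strong unit;
  \item $\ell_1$, when $X$ is an atomic KB-space;
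  \item $L_1[0,1]$, when $B_X$ is un-complete and neither of the above
    holds;
  \item $c_0$, when $B_X$ is not un-complete.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The first case follows from Theorem~\ref{KMT}\eqref{K-su} and
  Kadec's Theorem, and the second from Theorem~\ref{mazur}. In the
  other two cases, $X$ and the indicated model are homeomorphic to
  their products with $\R^\N$ by Lemma~\ref{factor}. These products
  are homeomorphic by Lemma~\ref{absorb} and Theorem~\ref{BM}.

  It remains to distinguish the models. The space $C[0,1]$ is a Baire
  space. The other three are not, since their balls are closed and
  nowhere dense by Theorem~\ref{KMT}\eqref{K-unb}. The space $\ell_1$
  is $\sigma$-compact by Theorem~\ref{KMT}\eqref{K-ball}, whereas
  $L_1[0,1]$ and $c_0$ contain closed copies of $\R^\N$ by
  Lemma~\ref{factor}. Finally, $L_1[0,1]\not\cong c_0$ by
  Proposition~\ref{invariant}.
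\end{proof}

So, for separable infinite-dimensional lattices, the properties in
parts \eqref{K-su} and \eqref{K-ball} of Theorem~\ref{KMT} form a
complete set of topological invariants: existence of a strong unit,
un-compactness of the ball, and un-completeness of the ball.

\begin{example}
  Order continuity is not a topological invariant. Indeed,
  $C[0,1]\oplus\ell_1$ has a un-complete ball, has no strong unit, and
  is not a KB-space. Therefore it is un-homeomorphic to $L_1[0,1]$.
\end{example}

We have not attempted a uniform classification without order
continuity. By Theorem~\ref{KMT}\eqref{K-su}, it would include the
classification of $C(K)$-spaces up to uniform homeomorphism in norm.

\end{document}
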